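\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{claim-num}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\Z{\mathbf Z}
\def\aut#1{\operatorname{Aut}(#1)}
\def\IA#1{\operatorname{IA}(#1)}
\def\sym#1{\operatorname{Sym}(#1)}
\def\dom{\operatorname{dom}}
\def\f{\varphi}
\def\s{\sigma}
\def\id{\mathrm{id}}
\def\vk{\varkappa}
\def\inv{^{-1}}
\def\str#1{\langle #1 \rangle}
\def\sle{\subseteq}
\def\cP{\mathscr P}

\numberwithin{equation}{section}

\title[Normal generators of IA-groups]
{Normal generators of IA-groups and other congruence subgroups in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F28 (primary), 20E05, 20E10, 08B20 (secondary)}

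\begin{document}

\begin{abstract}
We prove that the group of IA-automorphisms of a free group $F$ of any infinite rank is the normal closure in $\aut F$ of a single element $\theta.$ In fact, every IA-automorphism is the product of a conjugate of $\theta$ and a conjugate of $\theta\inv.$ This solves Problem 16.91 of the Kourovka Notebook. More generally, if $G$ is any relatively free group of infinite rank and $R$ is any characteristic subgroup of $G,$ then the kernel of the homomorphism $\aut G \to \aut{G/R}$ is the normal closure of one element, and eight conjugates of this element and its inverse suffice. The same holds for free algebras in every variety with countably many operations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F_n$ be the free group with a finite basis $x_1,\ldots,x_n,$ where $n \ge 2.$ By a theorem of Magnus \cite{Magnus}, the group $\IA{F_n}$ of automorphisms which act trivially on the abelianization is the normal closure in $\aut{F_n}$ of one element: the automorphism which conjugates $x_1$ by $x_2$ and fixes the other generators. The work of Brenner \cite{Brenner}, Mennicke \cite{Mennicke}, and Bass, Lazard, and Serre \cite{BLS} gives a linear counterpart. For $n \ge 3,$ each principal congruence subgroup of $\mathrm{SL}_n(\Z)$ is the normal closure of one transvection.

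When the rank of a free group $F$ is infinite, the automorphism of Magnus no longer works. Indeed, the elements of its normal closure induce homomorphisms $F/F' \to F'/[F',F]$ with finitely generated images, and a general IA-automorphism does not. Tolstykh asked in 2006 whether there is nevertheless an IA-automorphism of $F$ whose normal closure in $\aut F$ is the whole of $\IA F$ \cite[Problem 16.91]{Kourovka}.

The closest result known to us concerns a free abelian group $A$ of infinite rank. Tolstykh \cite{To_Congr} has recently shown that the kernel of $\aut A \to \aut{A/mA}$ is the normal closure of the automorphism $x_i \mapsto x_i+my_i,$ $y_i \mapsto y_i,$ where $(x_i,y_i : i \in I)$ is a basis of $A.$ Earlier he proved that the full automorphism group of a free nilpotent group of infinite rank is the normal closure of an involution \cite{To_Berg}. For a free group of countable rank, Bryant and Evans \cite{BrEv} constructed generic automorphisms, and Gupta and Ho{\l}ubowski \cite{GH} described generators of $\aut F$ modulo $\IA F.$ Further results are surveyed in \cite{Rom}. We have not found an answer to Problem 16.91 in the literature for any infinite rank.

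We answer the question affirmatively in all infinite ranks, and show that neither the absolute freeness of $F$ nor the choice of the quotient $F/F'$ is essential. Let $F$ be a free algebra of infinite rank $\vk$ in an arbitrary variety, and suppose that $|F|=\vk.$ This is always the case for relatively free groups. Given an $\aut F$-invariant congruence $\equiv$ on $F,$ we call
$$
K=\{\f \in \aut F : \f a \equiv a \text{ for all } a \in F\}
$$
a {\it principal congruence subgroup} of $\aut F.$ We prove that $K$ contains an element $\theta$ such that every element of $K$ is a product of eight conjugates of $\theta^{\pm 1},$ and that the conjugating automorphisms can be taken to be permutations of a fixed basis (Theorem \ref{main}). This covers all terms of the Andreadakis--Johnson filtration of the automorphism group of a free group, and the IA-groups of free solvable and free Burnside groups. For the IA-group of an absolutely free group we reduce the number of conjugates to two, which is best possible (Theorem \ref{two}).

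Our plan follows that of \cite[Section 3]{To_Congr}. There an element of a congruence subgroup is reduced first to automorphisms which fix a moiety of a basis, and then to block-unitriangular ones, each of which is a product of three conjugates of a single automorphism. The last step depends on adding automorphisms of $A,$ which has no meaning here. We replace it by a transfinite construction of a triangular automorphism in which every admissible block occurs $\vk$ times over every finite tuple of parameters. Such an automorphism is unique up to conjugacy, by a back-and-forth argument of the kind used for generic automorphisms in \cite{Truss,BrEv}. This is done in Section 1.

The construction has room for only $\vk$ types of blocks. An automorphism of a relatively free algebra need not be approximable by automorphisms of free factors of finite rank, so that infinite blocks have to be used, and there can be $2^{\aleph_0}$ types of these. In Section 2 we overcome this difficulty by showing that a list of $\vk$ types, fixed in advance, suffices to factor all elements of $K.$ Factorization into triangular automorphisms along interlaced chains goes back to Swan's treatment of the abelian case (see \cite{BurnsPi,BrMa}). The device of copying an automorphism onto a part of the basis is taken from Bryant and Roman'kov \cite[Lemma 2.1]{BrRom}. Section 3 contains the theorems on normal generation, and an example showing that the condition $|F|=\vk$ cannot be omitted.

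\section{Triangular automorphisms}

We fix a variety of algebras with finitary operations which contains an algebra with more than one element, and a free algebra $F$ of this variety with a basis $X$ of infinite cardinality $\vk.$ We assume that $|F|=\vk,$ which is automatic if there are at most $\vk$ operations. The elements of $X$ will be called {\it letters.} Automorphisms act on the left, $\Gamma$ denotes $\aut F,$ and $\sym X$ is regarded as a subgroup of $\Gamma.$ We also fix a $\Gamma$-invariant congruence $\equiv$ on $F$ and write $K$ for its principal congruence subgroup. Thus $K$ is normal in $\Gamma,$ and an automorphism $\f$ belongs to $K$ as soon as $\f x \equiv x$ for all letters $x.$

For $S \sle X,$ the subalgebra $\str S$ generated by $S$ is free on $S,$ and each of its elements involves only finitely many letters of $S.$ If $S \cap S' \ne \varnothing,$ then
\begin{equation} \label{meet}
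\str S \cap \str{S'}=\str{S \cap S'},
\end{equation}
as one sees by applying an endomorphism which fixes $S$ pointwise and sends all other letters into $S \cap S'.$

Let $\f \in \Gamma.$ A set $S \sle X$ is {\it $\f$-invariant} if $\f\str S=\str S.$ In this case $\f_S$ denotes the automorphism which agrees with $\f$ on $S$ and fixes all other letters. If $\f \in K,$ then $\f_S \in K.$ Unions of $\f$-invariant sets are $\f$-invariant. Every countable set of letters lies in a countable $\f$-invariant set, obtained by repeatedly adjoining the letters needed to write the images under $\f$ and $\f\inv.$

Write $\Gamma(S)$ for the group of automorphisms which leave $S$ invariant and fix all other letters, and set $K(S)=K \cap \Gamma(S).$ For disjoint sets $B,U \sle X$ put
$$
K(B/U)=\{\f \in K(U \cup B) : \f u=u \text{ for all } u \in U\}.
$$
We think of the letters of $U$ as parameters. The group $K(B/U)$ is normalized by $\Gamma(U).$

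An injection $e : S \to X$ extends to an isomorphism $\str S \to \str{eS},$ again denoted by $e.$ The {\it copy} $\f^e$ of $\f \in K(S)$ is the element of $\Gamma(eS)$ which agrees with $e\f e\inv$ on $eS.$ It belongs to $K,$ because each relation $\f x \equiv x$ involves finitely many letters, and on these $e$ agrees with a permutation of $X.$

\begin{Lem} \label{params}
Let $B \ne \varnothing,$ $\eta \in K(B/U),$ and $D \sle U.$ If $\eta B \sle \str{D \cup B},$ then $\eta \in K(B/D).$
\end{Lem}

\begin{proof}
We have to show that every $y \in B$ lies in $\eta\str{D \cup B}.$ Pick $y_0 \in B.$ Let $r$ and $r'$ be the endomorphisms of $\str{U \cup B}$ which fix $D \cup B$ pointwise and send all letters of $U \setminus D$ to $y_0$ and to $\eta y_0,$ respectively. Checking on letters, we get $\eta r=r'\eta.$ Hence $y=r'y=\eta(r\eta\inv y),$ and $r\eta\inv y \in \str{D \cup B}.$
\end{proof}

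Suppose now that $U,Y \sle X$ are disjoint and that $(B_\alpha : \alpha<\delta)$ is a partition of $Y$ indexed by an ordinal. Put
\begin{equation} \label{chain}
U_\alpha=U \cup \bigcup_{\beta<\alpha} B_\beta, \qquad (\alpha \le \delta).
\end{equation}
An element of $K(Y/U)$ is {\it triangular} with respect to this partition if it leaves all the sets $U_\alpha$ invariant.

\begin{Lem} \label{components}
{\rm (i)} A triangular automorphism $\theta$ agrees on $B_\alpha$ with a unique element $\theta[\alpha]$ of $K(B_\alpha/U_\alpha),$ its {\rm component} at $\alpha.$ Every family of elements $\eta_\alpha \in K(B_\alpha/U_\alpha),$ where $\alpha<\delta,$ is the family of components of a unique triangular automorphism.

{\rm (ii)} If $\f$ and $\theta$ are triangular, then
\begin{equation} \label{product}
(\f\theta)[\alpha]=\f[\alpha] \cdot \f_{U_\alpha}\,\theta[\alpha]\,\f_{U_\alpha}\inv.
\end{equation}
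\end{Lem}

\begin{proof}
(i) The component is $\theta[\alpha]=\theta_{U_{\alpha+1}}\theta_{U_\alpha}\inv.$ Conversely, let $\theta$ be the endomorphism which agrees with $\eta_\alpha$ on $B_\alpha$ for each $\alpha$ and fixes the letters outside $Y.$ We check by induction that $\theta$ restricts to an automorphism of each $\str{U_\alpha}.$ At limit ordinals we take unions. If the statement holds for $\alpha,$ then $\theta$ agrees on $U_{\alpha+1}$ with $\eta_\alpha\theta_{U_\alpha} \in \Gamma(U_{\alpha+1}).$ So $\theta$ is an automorphism, and clearly $\theta x \equiv x$ for all letters $x.$

(ii) The right-hand side of \eqref{product} lies in $K(B_\alpha/U_\alpha)$ and takes $y \in B_\alpha$ to $\f_{U_{\alpha+1}}\theta y=\f\theta y.$
\end{proof}

A {\it pattern} is a triple $p=(D,B,\lambda),$ where $D$ and $B$ are disjoint sets of letters, $D$ is finite, $B$ is nonempty and at most countable, and $\lambda \in K(B/D).$ If $e : D \cup B \to X$ is an injection, we say that the pattern $(eD,eB,\lambda^e)$ is {\it isomorphic} to $p.$

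Let $\cP$ be a set of patterns. A {\it $\cP$-scheme} for $\theta \in K$ consists of a partition $(B_\alpha : \alpha<\vk)$ of $X$ and, for each $\alpha,$ a pattern $p_\alpha=(D,B,\lambda) \in \cP$ and an injection $e_\alpha : D \cup B \to X$ such that
$$
e_\alpha B=B_\alpha, \qquad e_\alpha D \sle \bigcup_{\beta<\alpha}B_\beta, \qquad \theta|_{B_\alpha}=\lambda^{e_\alpha}|_{B_\alpha}.
$$
A {\it label} is a pair $(p,f),$ where $p=(D,B,\lambda) \in \cP$ and $f : D \to X$ is an injection. The part $B_\alpha$ of a scheme carries the label $(p_\alpha,e_\alpha|_D).$ We call the scheme {\it full} if every label is carried by $\vk$ parts.

\begin{Prop} \label{unique}
Any two automorphisms which have full $\cP$-schemes are conjugate by an element of $\sym X.$
\end{Prop}

\begin{proof}
Let $(B_\alpha,p_\alpha,e_\alpha)$ and $(B'_\alpha,p'_\alpha,e'_\alpha)$ be full schemes for $\theta$ and $\theta'.$ We construct in $\vk$ steps a matching between the parts of the two schemes, together with a bijection $\pi$ between the unions of the matched parts. We require that, whenever $B_\alpha$ is matched with $B'_\beta,$ the image of $e_\alpha$ lie in the domain of $\pi$ and
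\begin{equation} \label{match}
p_\alpha=p'_\beta, \qquad \pi e_\alpha=e'_\beta.
\end{equation}

Suppose that fewer than $\vk$ parts have been matched. Let $B_\alpha$ be the first unmatched part of the first scheme, and let $p_\alpha=(D,B,\lambda).$ Then $\pi$ is already defined on $e_\alpha D.$ By fullness, some unmatched part $B'_\beta$ carries the label $(p_\alpha,\pi e_\alpha|_D).$ Match $B_\alpha$ with $B'_\beta,$ and put $\pi(e_\alpha y)=e'_\beta y$ for $y \in B.$ Then \eqref{match} holds. To complete the step, do the same with the roles of the two schemes exchanged. At limit steps take unions.

After $\vk$ steps all parts are matched, so that $\pi \in \sym X.$ If $B_\alpha$ is matched with $B'_\beta$ and their common pattern is $(D,B,\lambda),$ then
$$
\pi\theta(e_\alpha y)=\pi e_\alpha\lambda y=e'_\beta\lambda y=\theta'(e'_\beta y)=\theta'\pi(e_\alpha y)
$$
for all $y \in B.$ Thus $\pi\theta=\theta'\pi.$
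\end{proof}

Next we need sets of patterns which are compatible with the multiplication rule \eqref{product}. Fix a partition
$$
X=P \sqcup \Omega, \qquad |P|=\vk, \quad |\Omega|=\aleph_0,
$$
and let $M$ be the directed union of the groups $K(\Omega/D),$ where $D$ runs over the finite subsets of $P.$ A {\it library} is a subgroup $L$ of $M$ which is normalized by $\Gamma(P)$ and has cardinality at most $\vk.$

A {\it block} is a set $B \sle X$ with a chosen bijection $b : \Omega \to B.$ Given a library $L,$ a block $B$ and a set $U \sle X \setminus B,$ let $L(B/U)$ be the set of all copies $\lambda^e,$ where $\lambda \in L \cap K(\Omega/D)$ for some finite $D \sle P,$ and $e : D \cup \Omega \to X$ is an injection which extends $b$ and takes $D$ into $U.$

\begin{Lem} \label{library}
{\rm (i)} Every subset of $M$ of cardinality at most $\vk$ lies in a library.

{\rm (ii)} If $L$ is a library, then $L(B/U)$ is a subgroup of $K(B/U)$ normalized by $\Gamma(U).$
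\end{Lem}

\begin{proof}
(i) Let $\lambda \in K(\Omega/D),$ where $D \sle P$ is finite, and let $\gamma \in \Gamma(P).$ The conjugate $\gamma\lambda\gamma\inv$ lies in $K(\Omega/P)$ and takes $y \in \Omega$ to $\gamma\lambda y \in \str{\gamma D \cup \Omega}.$ By Lemma \ref{params} it lies in $M.$ It depends only on $\lambda$ and $\gamma|_D,$ so $\lambda$ has at most $|F|=\vk$ conjugates under $\Gamma(P).$ Hence the $\Gamma(P)$-conjugates of the given elements generate a library.

(ii) Choose an injection $j : U \cup B \to X$ which extends $b\inv$ and takes $U$ into $P.$ Copying along $j$ is an isomorphism $K(B/U) \to K(\Omega/jU),$ which turns the action of $\Gamma(U)$ into that of $\Gamma(jU) \le \Gamma(P).$ It is therefore enough to see that it maps $L(B/U)$ onto $L \cap K(\Omega/jU).$

For $\lambda$ and $e$ as in the definition of $L(B/U),$ we have $(\lambda^e)^j=\pi\lambda\pi\inv \in L,$ where $\pi$ is any permutation of $P$ extending $je|_D.$ Conversely, by \eqref{meet} and Lemma \ref{params}, an element $\lambda$ of $L \cap K(\Omega/jU)$ lies in $K(\Omega/D)$ for a finite $D \sle jU.$ Its copy along $j\inv$ then lies in $L(B/U).$
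\end{proof}

Let $L$ be a library. We say that $\theta \in K(Y/U)$ is {\it $L$-triangular over $U$} if it is triangular with respect to a partition $(B_\alpha : \alpha<\delta)$ of $Y$ into blocks and, in the notation \eqref{chain},
$$
\theta[\alpha] \in L(B_\alpha/U_\alpha), \qquad (\alpha<\delta).
$$
By \eqref{product} and Lemma \ref{library} (ii), $\theta\inv$ is then $L$-triangular over $U$ with the same blocks. So is $\gamma\theta\gamma\inv$ for each $\gamma \in \Gamma(U),$ since its components are $\gamma\theta[\alpha]\gamma\inv.$ When $U=\varnothing,$ $Y=X$ and $\delta=\vk,$ we simply call $\theta$ {\it $L$-triangular.}

Let $\cP_L$ be the set of all patterns $(D,\Omega,\lambda)$ with $D \sle P$ and $\lambda \in L.$

\begin{Prop} \label{tri_to_full}
For every $L$-triangular automorphism $\f$ there is $\theta \in K$ such that both $\theta$ and $\f\theta$ have full $\cP_L$-schemes.
\end{Prop}

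\begin{proof}
Let $(B_\alpha : \alpha<\vk)$ be the blocks of $\f.$ There are $\vk$ triples $(p,f,\varepsilon),$ where $(p,f)$ is a label for $\cP_L$ and $\varepsilon \in \{0,1\}.$ List them in a sequence of length $\vk$ in which each occurs $\vk$ times. For each $f$ there are $\vk$ ordinals $\alpha<\vk$ such that $U_\alpha$ contains the finite image of $f.$ So we can assign such an ordinal to each term of the sequence in turn, never using an ordinal twice.

We define $\theta$ by its components $\theta[\alpha] \in L(B_\alpha/U_\alpha).$ By Lemma \ref{library} (ii), the map
$$
\eta \mapsto \f[\alpha] \cdot \f_{U_\alpha}\,\eta\,\f_{U_\alpha}\inv
$$
is a bijection of $L(B_\alpha/U_\alpha)$ onto itself. In view of \eqref{product}, we may therefore prescribe either one of $\theta[\alpha]$ and $(\f\theta)[\alpha]$ in this group, and the other will lie in it too.

If $\alpha$ is assigned to $(p,f,\varepsilon),$ where $p=(D,\Omega,\lambda),$ let $e$ be the union of $f$ and the chosen bijection $\Omega \to B_\alpha,$ and prescribe $(\f^\varepsilon\theta)[\alpha]=\lambda^e.$ For all other $\alpha$ put $\theta[\alpha]=\id.$ Then $\theta$ and $\f\theta$ are $L$-triangular, and each of them has a $\cP_L$-scheme in which every label occurs $\vk$ times.
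\end{proof}

\section{Factorization into triangular automorphisms}

We first work with countably many letters over an arbitrary set of parameters. In the next two statements $U$ and $Y$ are disjoint subsets of $X,$ and $Y=\{y_1,y_2,\ldots\}$ is countably infinite.

\begin{Lem} \label{moiety}
Every $\f \in K(Y/U)$ is a product of two elements of $K(Y/U),$ each of which fixes infinitely many letters of $Y.$
\end{Lem}

\begin{proof}
Give $G=K(Y/U)$ the group topology of pointwise convergence on the discrete set $F.$ A basic neighbourhood of $\psi$ consists of the elements which agree with $\psi$ on a given finite subset of $Y.$ The topology comes from a complete metric: let the distance between distinct $\psi$ and $\psi'$ be $2^{-n},$ where $n$ is least such that $\psi$ and $\psi',$ or their inverses, differ at $y_n.$

The set $O_n$ of elements of $G$ which fix some $y_k$ with $k \ge n$ is open. It is also dense. Indeed, given $\psi \in G$ and a finite $A \sle Y,$ choose a finite set $S$ with $A \sle S \sle Y$ and $\psi A \sle \str{U \cup S}.$ Take $y_k \notin S$ with $k \ge n,$ and a bijection
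$$
e : U \cup Y \to (U \cup Y) \setminus \{y_k\}
$$
which fixes $U \cup S$ pointwise. Then $\psi^e$ lies in $O_n$ and agrees with $\psi$ on $A.$

By the Baire category theorem there is $\psi$ such that both $\psi$ and $\f\psi$ lie in $\bigcap_n O_n.$ Now write $\f=(\f\psi)\psi\inv.$
\end{proof}

The fixed letters provide room for infinite blocks whose patterns depend on only finitely many values of the automorphism. The essential point of the next proposition is that one library serves for all $U,$ $Y$ and $\f.$

\begin{Prop} \label{interlace}
There is a library $L$ with the following property. For all $U$ and $Y$ as above, every $\f \in K(Y/U)$ which fixes infinitely many letters of $Y$ is a product of two elements of $K(Y/U),$ each of which is $L$-triangular over $U$ with a sequence of blocks of length $\omega.$
\end{Prop}

\begin{proof}
Call a pair $s=(S,f)$ a {\it seed} if $S$ is a finite subset of $P$ and $f$ is a map from a subset of $S$ to $\str S$ which extends to an element of $K.$ There are $\vk$ seeds. For each seed we fix, once and for all, an automorphism
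$$
\mu_s \in K(S \cup \Omega)
$$
extending $f.$ To see that one exists, take $\psi \in K$ extending $f$ and a countably infinite $\psi$-invariant set $Q \supseteq S,$ and copy $\psi_Q$ along a bijection $Q \to S \cup \Omega$ which fixes $S$ pointwise.

Now let $U,Y,\f$ be given, and let $Z$ be the infinite set of letters of $Y$ fixed by $\f.$ Put $\f_n=\f$ for odd $n$ and $\f_n=\f\inv$ for even $n.$

\begin{claim-num}
There are sets $U=V_0 \sle V_1 \sle \ldots$ with union $U \cup Y$ and, for $n \ge 1,$ seeds $s_n=(S_n,f_n)$ and injections $e_n : S_n \cup \Omega \to V_n$ such that
\begin{itemize}
\item[(a)] the copy $\chi_n=\mu_{s_n}^{e_n} \in K(V_n)$ agrees with $\f_n$ on $V_{n-1};$
\item[(b)] the set $Y_n=V_n \setminus V_{n-1}$ is the image under $e_n$ of $(S_n \cup \Omega) \setminus \dom f_n.$
\end{itemize}
\end{claim-num}

We argue by induction, keeping $V_n \setminus (U \cup Z)$ finite and $Z \setminus V_n$ infinite. Let $A=V_{n-1} \setminus (U \cup Z).$ Choose a finite set $T \sle U \cup Y$ such that
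$$
A \cup \{y_n\} \sle T \quad\text{and}\quad \f_n A \sle \str T.
$$
Choose an infinite subset $Z_n$ of $Z \setminus (V_{n-1} \cup T)$ whose complement in that set is infinite, and put
$$
V_n=V_{n-1} \cup T \cup Z_n.
$$
Take a set $S_n \sle P$ of size $|T|$ and an injection $e_n$ with $e_nS_n=T$ and $e_n\Omega=Z_n.$

Since $\f_n$ fixes the letters of $V_{n-1} \setminus A,$ it maps $T \cap V_{n-1}$ into $\str T.$ Let $f_n$ be the map $e_n\inv\f_ne_n$ with domain $e_n\inv(T \cap V_{n-1}).$ It is a restriction of $\pi\inv\f_n\pi \in K,$ where $\pi \in \sym X$ extends $e_n|_{S_n}.$ Hence $(S_n,f_n)$ is a seed, and (b) holds by construction. The automorphisms $\chi_n$ and $\f_n$ agree on $T \cap V_{n-1},$ and both fix $V_{n-1} \setminus T$ pointwise. This gives (a).

Let $\s$ be the endomorphism of $F$ which fixes all letters outside $Y,$ agrees with $\chi_n$ on $Y_n$ for odd $n,$ and agrees with $\f\chi_n$ on $Y_n$ for even $n.$ Put $\tau=\f\inv\s.$ Writing $\s_n=\s$ for odd $n$ and $\s_n=\tau$ for even $n,$ we have
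\begin{equation} \label{recursion}
\s_n=\f_n\s_{n-1} \quad\text{and}\quad \s_n|_{Y_n}=\chi_n|_{Y_n}, \qquad (n \ge 1).
\end{equation}

\begin{claim-num}
For every $n \ge 0,$ $\s_n$ restricts to an automorphism of $\str{V_n}.$
\end{claim-num}

For $n=0$ the restriction is the identity. Assuming the claim for $n-1,$ let $\gamma \in \Gamma(V_{n-1})$ agree with $\s_{n-1}$ on $V_{n-1}.$ By (a) and \eqref{recursion}, $\s_n$ agrees with $\chi_n\gamma$ both on $V_{n-1}$ and on $Y_n.$ Since $\chi_n\gamma \in \Gamma(V_n),$ the claim follows.

Thus $\s$ and $\tau$ are automorphisms. They take each letter to a congruent element, so they lie in $K(Y/U),$ and $\f=\s\tau\inv.$ Moreover, $\s$ and $\tau$ are triangular with respect to the partitions
$$
Y_1,\ Y_2 \cup Y_3,\ Y_4 \cup Y_5,\ \ldots \quad\text{and}\quad Y_1 \cup Y_2,\ Y_3 \cup Y_4,\ \ldots,
$$
respectively. To treat the first part of $\s$ along with the others, put $Y_0=\varnothing,$ $V_{-1}=U$ and $\chi_0=\id,$ and let $e_0$ be the empty map.

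Fix $n \ge 1,$ let $B=Y_{n-1} \cup Y_n,$ and let $\eta \in K(B/V_{n-2})$ be the component of $\s_n$ on $B.$ Let $W$ be the union of the images of $e_{n-1}$ and $e_n.$ By (b), $W$ contains $B,$ and $D=W \setminus B$ is a finite subset of $V_{n-2}.$

\begin{claim-num}
The triple $(D,B,\eta)$ is a pattern. As $U,Y,\f,n$ and the choices in Claim {\rm 1} vary, these patterns fall into at most $\vk$ isomorphism classes.
\end{claim-num}

Since $\chi_{n-1}Y_{n-1} \sle \str{V_{n-1}},$ it follows from (a) and \eqref{recursion} that
\begin{equation} \label{local}
\eta|_{Y_{n-1}}=\chi_n\chi_{n-1}|_{Y_{n-1}}, \qquad \eta|_{Y_n}=\chi_n|_{Y_n}.
\end{equation}
Both $\chi_{n-1}$ and $\chi_n$ lie in $K(W).$ Hence $\eta B \sle \str W,$ and $\eta \in K(B/D)$ by Lemma \ref{params}.

For $n=1$ the pattern is determined up to isomorphism by $s_1.$ Let $n \ge 2.$ The image of $e_{n-1}$ lies in $V_{n-1},$ so by (b) it meets the image of $e_n$ inside the finite set $e_n(\dom f_n).$ Therefore $W$ is obtained by gluing disjoint copies of $S_{n-1} \cup \Omega$ and $S_n \cup \Omega$ along the {\it finite} partial bijection $e_n\inv e_{n-1}.$ On the glued set, the two seeds determine $Y_{n-1}$ and $Y_n$ by (b). They also determine $\chi_{n-1}$ and $\chi_n,$ and hence $\eta$ by \eqref{local}. So the isomorphism class of $(D,B,\eta)$ depends only on the triple
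$$
(s_{n-1},\ s_n,\ e_n\inv e_{n-1}),
$$
and there are at most $\vk$ such triples.

In each of the classes of Claim 3 choose a pattern of the form $(D',\Omega,\lambda)$ with $D' \sle P.$ By Lemma \ref{library} (i), some library $L$ contains all the chosen automorphisms $\lambda.$ An isomorphism from the chosen pattern to $(D,B,\eta)$ makes $B$ a block for which $\eta \in L(B/V_{n-2}).$ Consequently $\s,$ $\tau,$ and hence $\tau\inv$ are $L$-triangular over $U.$
\end{proof}

\begin{Th} \label{four}
There is a library $L$ such that every element of $K$ is a product of four $L$-triangular automorphisms.
\end{Th}

\begin{proof}
Take $L$ from Proposition \ref{interlace}. If $\vk=\aleph_0,$ apply Lemma \ref{moiety} and Proposition \ref{interlace} with $U=\varnothing$ and $Y=X.$

Let $\vk$ be uncountable and let $\f \in K.$ By adjoining countable $\f$-invariant sets one at a time, we obtain a partition $(C_\alpha : \alpha<\vk)$ of $X$ into countably infinite sets such that all the sets $U_\alpha=\bigcup_{\beta<\alpha}C_\beta$ are $\f$-invariant. We take components with respect to this partition. By Lemma \ref{moiety} and Proposition \ref{interlace},
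$$
\f[\alpha]=\zeta_{1,\alpha}\,\zeta_{2,\alpha}\,\zeta_{3,\alpha}\,\zeta_{4,\alpha},
$$
where each $\zeta_{i,\alpha} \in K(C_\alpha/U_\alpha)$ is $L$-triangular over $U_\alpha$ with $\omega$ blocks.

We define the components of triangular automorphisms $\psi_1,\ldots,\psi_4$ by recursion on $\alpha.$ The components with indices below $\alpha$ determine the automorphisms
$$
\gamma_{i,\alpha}=(\psi_1\cdots\psi_{i-1})_{U_\alpha} \in \Gamma(U_\alpha),
$$
where $\gamma_{1,\alpha}=\id,$ and we put
$$
\psi_i[\alpha]=\gamma_{i,\alpha}\inv\,\zeta_{i,\alpha}\,\gamma_{i,\alpha}.
$$
By \eqref{product}, the product $\psi_1\psi_2\psi_3\psi_4$ has the same components as $\f,$ and so equals $\f.$

Each $\psi_i[\alpha]$ is again $L$-triangular over $U_\alpha$ with $\omega$ blocks. For a fixed $i,$ concatenate these sequences of blocks in the order of increasing $\alpha.$ The resulting sequence has length $\omega\cdot\vk=\vk$ and shows that $\psi_i$ is $L$-triangular.
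\end{proof}

\section{Normal generators}

\begin{Th} \label{main}
Let $F$ be a relatively free algebra with an infinite basis $X$ such that $|F|=|X|,$ and let $K$ be a principal congruence subgroup of $\aut F.$ Then there is $\theta \in K$ such that every element of $K$ is a product of four automorphisms of the form
\begin{equation} \label{pair}
\pi\theta\pi\inv \cdot \rho\theta\inv\rho\inv, \qquad \pi,\rho \in \sym X.
\end{equation}
In particular, $K$ is the normal closure of $\theta$ in $\aut F.$
\end{Th}

\begin{proof}
Take the library $L$ of Theorem \ref{four}. Proposition \ref{tri_to_full}, applied to the identity, gives an automorphism $\theta \in K$ with a full $\cP_L$-scheme. By the same proposition, every $L$-triangular automorphism can be written as $\theta_1\theta_2\inv,$ where $\theta_1$ and $\theta_2$ have full $\cP_L$-schemes. By Proposition \ref{unique} it has the form \eqref{pair}. It remains to apply Theorem \ref{four}.
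\end{proof}

\begin{Cor} \label{groups}
Let $G$ be a relatively free group with an infinite basis $X.$

{\rm (i)} For every characteristic subgroup $R$ of $G,$ the kernel of the homomorphism $\aut G \to \aut{G/R}$ is the normal closure in $\aut G$ of one element. In particular, so is $\IA G.$

{\rm (ii)} The group $\aut G$ is generated by $\sym X$ and one further automorphism.
\end{Cor}

\begin{proof}
Apply Theorem \ref{main} to congruence modulo $R.$ For (ii) take $R=G.$
\end{proof}

Part (i) already solves Problem 16.91. We now show that in the setting of that problem one factor \eqref{pair} is enough. In the next two statements $F$ is the absolutely free group with the infinite basis $X,$ $m \ge 0$ is an integer, and $K$ is the kernel of the homomorphism
$$
\aut F \to \aut{F/F'F^m}.
$$
For $m=0$ we have $K=\IA F.$ Here finite patterns suffice, because of the following relative form of the basis cofinality property of Bryant and Evans \cite{BrEv}.

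\begin{Lem} \label{closing}
Let $\psi \in K,$ let $U \sle X$ be $\psi$-invariant, and let $Y \sle X$ be finite. Then there are a set $U' \supseteq U \cup Y$ of letters with $U' \setminus U$ finite and an automorphism $\psi' \in K(U')$ which agrees with $\psi$ on $U \cup Y.$
\end{Lem}

\begin{proof}
We may assume that $Y \cap U=\varnothing.$ Choose a finite set $Z$ of letters, disjoint from $U \cup Y,$ such that $\psi Y \sle \str{U'}$ for $U'=U \cup Y \cup Z.$ The subgroup $\psi\str{U \cup Y}$ is a free factor of $F$ contained in $\str{U'}.$ By the Kurosh subgroup theorem it is a free factor of $\str{U'},$ and so
$$
\str{U'}=\str U * \psi\str Y * E
$$
for some free group $E.$ Factoring out the normal closure of $U,$ we see that $E$ has rank $|Z|.$ Hence there is $\chi \in \Gamma(U')$ which agrees with $\psi$ on $U \cup Y$ and takes $Z$ to a basis of $E.$

Let $Q$ be the square matrix of exponent sums of the letters of $Z$ in the words $\chi z,$ where $z \in Z.$ The automorphism of $\Z^{Y \cup Z}$ induced by $\chi$ has determinant $\pm 1.$ Modulo $m$ its matrix is block-triangular, with the identity matrix and $Q$ on the diagonal. Therefore $\det Q \equiv \pm 1 \pmod m.$

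Now the reduction maps $\mathrm{SL}_n(\Z) \to \mathrm{SL}_n(\Z/m\Z)$ are surjective, and so are the maps $\aut{F_n} \to \mathrm{GL}_n(\Z).$ Thus there is $\nu_0 \in \Gamma(Z)$ whose matrix is congruent to $Q$ modulo $m.$ Choose $w_z \in \str{U \cup Y}$ such that
$$
\chi z \equiv \nu_0(z)w_z \pmod{F'F^m}, \qquad (z \in Z).
$$
The map which takes each $z \in Z$ to $\nu_0(z)w_z$ and fixes all other letters defines an automorphism $\nu \in \Gamma(U').$ It acts on $F/F'F^m$ as $\chi$ does, and so $\psi'=\chi\nu\inv$ is as required.
\end{proof}

\begin{Th} \label{two}
Let $F$ be a free group with an infinite basis $X,$ and let $K$ be $\IA F$ or, more generally, the kernel of $\aut F \to \aut{F/F'F^m}.$ Then there is $\theta \in K$ such that every element of $K$ has the form
$$
\pi\theta\pi\inv \cdot \rho\theta\inv\rho\inv, \qquad \pi,\rho \in \sym X.
$$
\end{Th}

\begin{proof}
Let $\cP$ be the set of all patterns $(D,B,\lambda)$ with $B$ finite. By Proposition \ref{unique}, it suffices to find, for a given $\f \in K,$ an automorphism $\xi \in K$ such that both $\xi$ and $\f\xi$ have full $\cP$-schemes.

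We first describe one move of the construction. Its input consists of an automorphism $\psi \in K,$ a $\psi$-invariant set $U$ with $|U|<\vk,$ a finite set $Y \sle X,$ and a label $((D,B,\lambda),f).$ Enlarge $Y$ so that it contains $fD$ and a letter outside $U,$ and take $U'$ and $\psi'$ from Lemma \ref{closing}. Extend $f$ to an injection $e : D \cup B \to X$ with $eB \cap U'=\varnothing.$ The output is
$$
\psi''=\lambda^e\psi' \in K, \qquad U''=U' \cup eB.
$$
The automorphism $\psi''$ agrees with $\psi$ on $U \cup Y$ and with $\lambda^e$ on $eB,$ and it leaves $U,$ $U'$ and $U''$ invariant. So the move adds two nonempty finite parts to $U,$ first $U' \setminus U$ and then $eB.$ By Lemma \ref{params}, the action of $\psi''$ on the first part is given by a pattern from $\cP$ with parameters in $U.$ The second part carries the given label.

Write $X=\{x_\alpha : \alpha<\vk\},$ and list the $\vk$ labels as $(\ell_\alpha : \alpha<\vk)$ so that each occurs $\vk$ times. For $\alpha \le \vk$ we construct $\xi_\alpha \in K$ and sets $U_\alpha \sle V_\alpha$ of letters such that
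\begin{itemize}
\item $U_\alpha$ is $\xi_\alpha$-invariant, $V_\alpha$ is $\f\xi_\alpha$-invariant, and $V_\alpha \setminus U_\alpha$ is finite;
\item if $\alpha<\beta,$ then $V_\alpha \sle U_\beta$ and $\xi_\beta$ agrees with $\xi_\alpha$ on $V_\alpha.$
\end{itemize}
Each step will add finitely many letters, so that $|V_\alpha|<\vk$ for $\alpha<\vk.$ Start with $\xi_0=\id$ and $U_0=V_0=\varnothing.$

To pass from $\alpha$ to $\alpha+1,$ make the move with the input
$$
\xi_\alpha, \quad U_\alpha, \quad (V_\alpha \setminus U_\alpha) \cup \{x_\alpha\}, \quad \ell_\alpha,
$$
and call the output $\xi',U_{\alpha+1}.$ Since $\xi'$ agrees with $\xi_\alpha$ on $V_\alpha,$ this set is $\f\xi'$-invariant. Then make the move with the input
$$
\f\xi', \quad V_\alpha, \quad U_{\alpha+1} \setminus V_\alpha, \quad \ell_\alpha,
$$
call the output $\psi,V_{\alpha+1},$ and put $\xi_{\alpha+1}=\f\inv\psi.$ This automorphism agrees with $\xi'$ on $U_{\alpha+1},$ so both conditions are preserved.

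For a limit ordinal $\beta$ put
$$
U_\beta=V_\beta=\bigcup_{\alpha<\beta}U_\alpha=\bigcup_{\alpha<\beta}V_\alpha.
$$
Let $\xi_\beta$ agree with $\xi_\alpha$ on $V_\alpha$ for all $\alpha<\beta$ and fix the remaining letters. The first union shows that $\xi_\beta \in K(U_\beta),$ and the second that $V_\beta$ is $\f\xi_\beta$-invariant.

Finally, $U_\vk=X,$ and we put $\xi=\xi_\vk.$ The parts added by the first moves of all the steps form a full $\cP$-scheme for $\xi.$ Those added by the second moves form a full $\cP$-scheme for $\f\xi.$
\end{proof}

\begin{Rem}
\rm The number of conjugates in Theorem \ref{two} cannot be lowered. The group $\IA F$ contains both nontrivial inner automorphisms and automorphisms which are not inner, and these cannot all be conjugate to $\theta^{\pm 1}.$

Our normal generator is characterized up to conjugacy by having a full scheme, and it is not given by a short formula. We do not know whether $\IA F$ is also the normal closure of the automorphism $x_i \mapsto y_i\inv x_iy_i,$ $y_i \mapsto y_i,$ where $(x_i,y_i : i \in I)$ is a basis of $F.$ $\triangle$
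\end{Rem}

The condition $|F|=|X|$ cannot be omitted from Theorem \ref{main}. Let $R$ be the polynomial ring over $\Z$ in more than $\vk$ variables, and let $J$ be the ideal generated by the variables. Let $F$ be a free $R$-module of rank $\vk,$ and let $K$ be the kernel of $\aut F \to \aut{F/JF}.$ For $\theta \in K,$ the matrix entries of $\theta-\id$ involve at most $\vk$ variables, and so generate an ideal $J_0$ strictly contained in $J.$ Every element of the normal closure of $\theta$ acts trivially on $F/J_0F.$ Hence this normal closure contains no elementary transvection $x \mapsto x+ry$ with $r \in J \setminus J_0,$ although all these transvections lie in $K.$

\begin{thebibliography}{99}

\bibitem{BLS}
H. Bass, M. Lazard, J.-P. Serre, Sous-groupes d'indice fini dans $SL(n,\Z)$, Bull. Amer. Math. Soc. 70 (1964), 385--392.

\bibitem{Brenner}
J. L. Brenner, The linear homogeneous group, III, Ann. of Math. (2) 71 (1960), 210--223.

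\bibitem{BrEv}
R. M. Bryant, D. M. Evans, The small index property for free groups and relatively free groups, J. London Math. Soc. (2) 55 (1997), 363--369.

\bibitem{BrMa}
R. M. Bryant, O. Macedo\'nska, Automorphisms of relatively free nilpotent groups of infinite rank, J. Algebra 121 (1989), 388--398.

\bibitem{BrRom}
R. M. Bryant, V. A. Roman'kov, The automorphism groups of relatively free algebras, J. Algebra 209 (1998), 713--723.

\bibitem{BurnsPi}
R. G. Burns, L. Pi, Generators for the bounded automorphisms of infinite-rank free nilpotent groups, Bull. Austral. Math. Soc. 40 (1989), 175--187.

\bibitem{GH}
C. K. Gupta, W. Ho{\l}ubowski, Automorphisms of a free group of infinite rank, St. Petersburg Math. J. 19 (2008), 215--223.

\bibitem{Kourovka}
E. I. Khukhro, V. D. Mazurov (eds.), Unsolved Problems in Group Theory. The Kourovka Notebook, arXiv:1401.0300.

\bibitem{Magnus}
W. Magnus, \"Uber $n$-dimensionale Gittertransformationen, Acta Math. 64 (1935), 353--367.

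\bibitem{Mennicke}
J. Mennicke, Finite factor groups of the unimodular group, Ann. of Math. (2) 81 (1965), 31--37.

\bibitem{Rom}
V. Roman'kov, Automorphism groups of relatively free groups of infinite rank: a survey, arXiv:1806.02876.

\bibitem{To_Berg}
V. Tolstykh, On the Bergman property for the automorphism groups of relatively free groups, J. London Math. Soc. (2) 73 (2006), 669--680.

\bibitem{To_Congr}
V. A. Tolstykh, Principal congruence subgroups in the infinite rank case, arXiv preprint, May 2025.

\bibitem{Truss}
J. K. Truss, Generic automorphisms of homogeneous structures, Proc. London Math. Soc. (3) 65 (1992), 121--141.

\end{thebibliography}

\end{document}
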